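# A short construction of an attractor without log-Lipschitz Mañé projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider abstract semilinear parabolic equations that violate the spectral gap condition. Eden, Kalantarov and Zelik proved that, for a suitable smooth nonlinearity, the global attractor of such an equation cannot be embedded into any finite-dimensional log-Lipschitz manifold. We give a short proof of their theorem for the same range of Lipschitz constants. The nonlinearity is written down explicitly, and the obstruction to embedding comes from a single orbit of a weighted shift.

## Introduction

The global attractor $\mathcal A$ of a dissipative parabolic equation often has finite fractal dimension. By Mañé's theorem [6], suitable projectors of finite rank, called *Mañé projections*, are then injective on $\mathcal A$, and the dynamics on $\mathcal A$ can be transferred to a compact subset of $\mathbb R^N$. The value of this reduction depends on how regular the inverse of the projection is.

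The standard model for this question is the equation
$$\partial_tu+Au=F(u) \tag{0.1}$$
in a real Hilbert space $H$. Here $A$ is positive and self-adjoint with compact inverse, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$ and orthonormal eigenvectors $e_1,e_2,\dots$. The map $F:H\to H$ has global Lipschitz constant $L$.

If $\lambda_{N+1}-\lambda_N>2L$ for some $N$, the attractor lies on an inertial manifold, which is a Lipschitz graph over the first $N$ modes [3, 7, 10]. Without such a gap one can still obtain Hölder continuous inverses [4, 9], but Hölder continuity does not give uniqueness for the reduced equations. This motivated the study of embeddings that are bi-Lipschitz up to a logarithm [8].

A map $\Phi$ between metric spaces is *log-Lipschitz* if, for some $C,\gamma>0$,
$$\operatorname{dist}(\Phi x,\Phi y)\le Cr|\log r|^\gamma\quad\text{whenever } r=\operatorname{dist}(x,y)\text{ is small enough}. \tag{0.2}$$
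It is a *bi-log-Lipschitz embedding* if it is injective and both $\Phi$ and $\Phi^{-1}$ are log-Lipschitz. A *log-Lipschitz manifold* is one whose charts are such embeddings into $\mathbb R^N$. Our aim is a simple proof of the following theorem of Eden, Kalantarov and Zelik [2, Theorem 0.1].

**Theorem 0.1.** *Let $L_0:=\sup_n(\lambda_{n+1}-\lambda_n)<\infty$ and let*
$$L>\max\{L_0/2,\lambda_2\}. \tag{0.3}$$
*There is a bounded map $F\in C^\infty(H,H)$ with global Lipschitz constant $L$ such that (0.1) has a compact global attractor $\mathcal A\ni e_2$, and no neighbourhood of $e_2$ in $\mathcal A$ has a bi-log-Lipschitz embedding into any $\mathbb R^N$. In particular, $\mathcal A$ cannot be embedded into a finite-dimensional log-Lipschitz manifold and has no Mañé projection with log-Lipschitz inverse.*

The proof in [2] is also presented in [11, Section 4], and we know of no other. We keep three of its ideas. The first is a time-periodic linear equation whose period map $P$ is a weighted shift, which goes back to counterexamples in Floquet theory [5]. The second is to give small kicks to a segment of trajectories. The third is to use vertices of cubes as the obstruction. We simplify the two steps that carry most of the difficulty in [2].

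1. *Placing the segment in the attractor.* In [2] this requires an auxiliary three-dimensional system with a saddle and a prescribed two-dimensional unstable manifold. Its construction is left to the reader and must respect (0.3). Here the radial coordinate of a periodic orbit is itself a mode of the shift. The past of the segment is then given by a monotone scalar equation, and one estimate controls the Lipschitz constant.

2. *Producing the cubes.* In [2] the kicks enter distant modes, long products of multipliers are compared (Lemma 3.3 there), and the resulting sets are approximate cubes. Here the segment points along a vector $v_0$, and we kick along its own preimages $v_{-j}=P^{-j}v_0$. Since $P^nv_{-j}=v_{n-j}$, the comparison reduces to the one-step ratio $\|v_n\|/\|v_{n-1}\|$, and no error terms arise.

Section 1 constructs the shift, and Section 2 places its orbits in an attractor. Section 3 chooses the kicks and proves Theorem 0.1 by comparing volumes. Section 4 contains some complements. The letters $c,C$ denote positive constants that never depend on the indices $k,n,m,d$.

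## Section 1. A periodic equation generating a weighted shift

This section gives the version of the Floquet counterexample that we need (compare [2, Proposition 2.1]).

We first select a linearly growing sequence of eigenvalues. Put $\mu_0=\lambda_2$ and $f_0=e_2$. Let $\mu_{k+1}$ be the largest eigenvalue not exceeding $\mu_k+L_0$, and let $f_{k+1}$ be a corresponding unit eigenvector. Then $\mu_k<\mu_{k+1}\le\mu_k+L_0<\mu_{k+2}$, so
$$c(k+1)\le\mu_k\le C(k+1). \tag{1.1}$$
Let $E$ be the closed span of $f_0,f_1,\dots$, and $E'$ the closed span of $f_1,f_2,\dots$.

For $i=0,1$, group the indices into pairs $(k,k+1)$ with $k\equiv i\pmod 2$. On the plane of each such pair define
$$A_i=\tfrac12(\mu_k+\mu_{k+1})\,\mathrm{Id},\qquad J_if_k=f_{k+1},\qquad J_if_{k+1}=-f_k .$$
For $i=1$ the index $0$ is unpaired, and we put $A_1f_0=J_1f_0=0$. Thus $A_i$ is diagonal and nonnegative, $J_i$ is skew-symmetric and commutes with $A_i$, and
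$$\|A-A_i\|_{\mathcal L(E')}\le L_0/2,\qquad A_0f_0=\sigma f_0,\quad\text{where }\ \lambda_2<\sigma\le\lambda_2+L_0/2. \tag{1.2}$$

Given $\varepsilon\in(0,1/4)$, fix smooth nonnegative $2\pi$-periodic functions $\alpha,\beta_0,\beta_1,\beta_2$ of an angle $\theta$ with the following properties on $[0,2\pi]$:

- $\alpha\le1$ everywhere, $\alpha=1$ for $|\theta-\pi|\le\varepsilon$, and $\alpha=0$ for $|\theta-\pi|\ge2\varepsilon$;
- $\beta_0,\beta_1,\beta_2$ are supported in $(\pi-\varepsilon,\pi)$, $(4,5)$, $(5,6)$ respectively, and each has integral $\pi/2$.

The function $\beta_2$ is not used until Section 2. For $\omega>0$ consider the equation
$$\partial_tW+\big(\alpha A_0+(1-\alpha)A_1\big)W=\omega(\beta_0J_0+\beta_1J_1)W,\qquad\theta=\omega t, \tag{1.3}$$
in $E$. Let $U(t)$ be its solution operator from time $0$, let $T=2\pi/\omega$, and let $P=U(T)$.

**Proposition 1.1.** *We have $\|U(t)\|\le1$ for $t\ge0$. There are nonzero vectors $v_n$, $n\in\mathbb Z$, such that*
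$$v_0=f_0,\qquad Pv_n=v_{n+1},\qquad v_n\in\mathbb Rf_{2n}\ \ (n\ge0),\qquad v_{-j}\in\mathbb Rf_{2j-1}\ \ (j\ge1).$$
*In particular they are pairwise orthogonal and their norms do not increase with $n$. Moreover,*
$$\big|\log\|v_n\|\big|\le Cn^2\ \ (n\in\mathbb Z),\qquad\|v_n\|\le Ce^{-cn}\|v_{n-1}\|\ \ (n\ge1). \tag{1.4}$$

*Proof.* Write $\Lambda=\alpha A_0+(1-\alpha)A_1$. Since the $J_i$ are skew-symmetric,
$$\tfrac12\tfrac d{dt}\|W\|^2=-(\Lambda W,W)\le0. \tag{1.5}$$
Hence $\|U(t)\|\le1$.

On the arc $(\pi-\varepsilon,\pi)$ for $i=0$, and on the arc $(4,5)$ for $i=1$, the equation is $\partial_tW+A_iW=\omega\beta_iJ_iW$. As $A_i$ and $J_i$ commute, the propagator across this arc is a positive diagonal operator times $e^{\pi J_i/2}$. It therefore exchanges the two axes of each pair. Off these two arcs the equation is diagonal. So $P$ permutes the coordinate axes according to
$$\cdots\to f_5\to f_3\to f_1\to f_0\to f_2\to f_4\to\cdots,$$
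and this defines the vectors $v_n$.

During one period, $U(t)f_k$ stays in the span of the $f_j$ with $|j-k|\le2$. On that span $\Lambda$ differs from $\mu_k\mathrm{Id}$ by at most a constant. Thus (1.5) gives $\big|\log\|Pf_k\|+T\mu_k\big|\le C$. Together with (1.1), this yields (1.4). ∎

## Section 2. Embedding orbits of the shift into an attractor

We now make (1.3) autonomous. The angle $\theta$ becomes the polar angle in the plane of $e_1,e_2$, and the $f_0$-coordinate of $W$ becomes the signed distance to the unit circle in that plane.

We use one standard fact [1]: a continuous semigroup with a compact absorbing set has a compact global attractor, which contains every bounded trajectory defined for all $t\in\mathbb R$. This applies to (0.1) whenever $F$ is bounded and globally Lipschitz. Indeed,
$$\|A^{1/2}u(t)\|\le\|A^{1/2}e^{-tA}u(0)\|+\sup\|F\|\int_0^\infty\|A^{1/2}e^{-\tau A}\|\,d\tau,$$
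so a ball of $D(A^{1/2})$ is absorbing, and such a ball is compact in $H$.

**Proposition 2.1.** *Assume (0.3). There are parameters $\varepsilon,\omega,\eta>0$ and $\delta\in(0,1/8)$, and a diagonal operator $K$ on $E'$ with $(Kf_k,f_k)\ge e^{-Ck}$, with the following property. Let $g\in C^\infty(\mathbb R,E')$ be supported in $I=[\delta/3,2\delta/3]$, with $\|g\|_{C^1}\le\eta$. Then there is a bounded smooth map $F:H\to H$ with Lipschitz constant $L$ whose attractor contains the points*
$$e_2+P^n\big(sf_0+Kg(s)\big),\qquad s\in I,\ \ n\ge0. \tag{2.1}$$

*Proof.* **Step 1: the equation.** Fix a smooth even function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. In any Hilbert space, including $\mathbb R$, put
$$h_R(x)=\frac{x}{\|x\|}\int_0^{\|x\|}\chi(r/R)\,dr,\qquad h_R(0)=0.$$
This map is smooth, equals the identity for $\|x\|\le R$, and satisfies $\|h_R\|\le2R$. The eigenvalues of its symmetric derivative lie in $[0,1]$, so it is $1$-Lipschitz.

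Let $z$ and $w$ be the orthogonal projections of $u$ onto $Z=\operatorname{span}\{e_1,e_2\}$ and onto $E'$. Write
$$z=(1+\rho)\nu,\qquad\nu=\sin\theta\,e_1+\cos\theta\,e_2,\qquad W=\rho f_0+w,\qquad a=\alpha(\theta)\chi(4\rho).$$
On $Z\oplus E'$ consider the system
$$\begin{aligned}
&\partial_t\theta=\omega,\\
&\partial_tW+\big(aA_0+(1-a)A_1\big)\big(h_\delta(\rho)f_0+w\big)=\omega\chi(\rho/\delta)(\beta_0J_0+\beta_1J_1)W+\beta_2\,g(\rho).
\end{aligned} \tag{2.2}$$
For $|\rho|\le\delta$ the second line is (1.3) with the added kick $\beta_2g(\rho)$.

In the variables $z,w$, system (2.2) reads $\partial_tu+Au=F_0(z,w)$, where
$$F_0=Az-\sigma a\,h_\delta(\rho)\,\nu+\big(A-aA_0-(1-a)A_1\big)w+\beta_2\,g(\rho)+\omega G(z,w). \tag{2.3}$$
Here $G$ is the sum of two terms. One is the linear rotation field $\partial_\theta z$. The other is $\chi(\rho/\delta)(\beta_0J_0+\beta_1J_1)W$, with its $f_0$-component directed along $\nu$. So $G$ is independent of $\omega$ and $g$, and its derivative is bounded on bounded sets. For $\|z\|<1/2$ the map $F_0$ is linear, so $F_0$ is smooth everywhere.

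**Step 2: the Lipschitz constant.** We estimate $DF_0$ on the convex set $Q=\{\|z\|\le4,\ \|w\|\le2\delta\}$. The first three terms of (2.3) contribute the block diagonal operator
$$\big(A|_Z-\sigma a\,h_\delta'(\rho)\,\nu\otimes\nu\big)\ \oplus\ \big(a(A-A_0)+(1-a)(A-A_1)\big)\big|_{E'}$$
and the terms in which $a$ or $\nu$ is differentiated. The latter carry a factor $h_\delta(\rho)$ or $(A_1-A_0)w$, so their norm is at most $C_\varepsilon\delta$.

By (1.2), the second block has norm at most $L_0/2$. In the first block, $\|\nu+e_2\|\le2\varepsilon$ wherever $a\ne0$. Up to an error of norm $4\sigma\varepsilon$, that block is therefore $\operatorname{diag}(\lambda_1,\lambda_2-\sigma ah'_\delta)$. Since $0\le ah_\delta'\le1$, (1.2) shows that both entries lie in $[-L_0/2,\lambda_2]$. Hence, on $Q$,
$$\|DF_0\|\le\max\{L_0/2,\lambda_2\}+4\sigma\varepsilon+C_\varepsilon\delta+C_{\varepsilon,\delta}(\omega+\eta).$$
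Choose $\varepsilon$, $\delta$, $\omega$, $\eta$, in this order, so small that the right-hand side is at most $L$ and
$$\delta<1/8,\qquad\omega\le\sigma\varepsilon/5,\qquad T\eta<\delta/3. \tag{2.4}$$
Finally, set
$$F(u)=F_0\big(h_2(z),h_\delta(w)\big).$$
This map is smooth, bounded and $L$-Lipschitz on $H$. Every solution of (2.2) with $\|z\|\le2$ and $\|w\|\le\delta$ solves (0.1).

**Step 3: the trajectories.** Fix $s\in I$ and put $t_0=(5-2\pi)/\omega<0$. We exhibit a solution of (2.2) on the whole time axis with $\theta=\omega t$ and $W(t_0)=sf_0$.

*For $t\le t_0$*, take $w=0$ and let $\rho$ solve
$$\partial_t\rho=-\sigma a\,h_\delta(\rho),\qquad\rho(t_0)=s.$$
As time runs backward, $\rho$ does not decrease. It stays below $1/2$, because $a=0$ for $\rho\ge1/2$.

We check that the right-hand side of the $W$-equation vanishes along this curve. The term with $J_1$ vanishes because $J_1f_0=0$. Moving backward from $5$ (mod $2\pi$), the angle crosses the arc $[\pi,\pi+\varepsilon]$ before it meets the support of $\beta_0$ or $\beta_2$. The crossing takes time $\varepsilon/\omega\ge5/\sigma$. During it, $\rho$ grows with speed at least $\sigma\delta/3$ as long as $\rho\le2\delta$. Thus $\rho\ge2\delta$ at the end of this crossing and at all earlier times, and then $\chi(\rho/\delta)=0$ and $g(\rho)=0$.

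*For $t_0\le t\le0$*, we have $\alpha=\beta_0=\beta_1=0$. So $\rho=s$ and $\partial_tw+A_1w=\beta_2g(s)$. This gives $\|w(t)\|\le T\eta<\delta/3$ and
$$W(0)=sf_0+Kg(s),\qquad K:=\int_{t_0}^0\beta_2(\omega t)e^{tA_1}\,dt.$$
The operator $K$ is diagonal, and $(Kf_k,f_k)\ge\frac T4e^{-T(\mu_k+L_0)}\ge e^{-Ck}$ for $k\ge1$.

*For $t\ge0$*, take $W(t)=U(t)W(0)$. Then $\|W(t)\|\le\delta$, so the cut-offs in (2.2) are inactive. The kick does not act again. Indeed, whenever $t>0$ and $\beta_2(\omega t)\ne0$, both exchanges of the current period have taken place, so $U(t)f_0$ is a multiple of some $v_n$ with $n\ge1$. It has no $f_0$-component. Hence $|\rho(t)|\le\|Kg(s)\|<\delta/3$ and $g(\rho(t))=0$.

This solution satisfies $\|z\|\le3/2$ and $\|w\|\le\delta$ for all $t$. It is therefore a bounded complete trajectory of (0.1) and lies in $\mathcal A$. At $t=nT$ we have $\nu=e_2=f_0$, so $u(nT)=e_2+P^nW(0)$. This is (2.1). ∎

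## Section 3. Cubes in the attractor and the absence of log-Lipschitz embeddings

It remains to choose $g$ so that the points (2.1) are too crowded to fit into $\mathbb R^N$. The following volume argument says how crowded they must be. It is a direct form of the covering obstructions in [8] and [2, Lemma 3.2].

**Lemma 3.1.** *Let $X$ be a metric space and $p\in X$. Suppose that, for every large integer $d$, the ball of radius $d\,r_d$ about $p$ contains $2^d$ points at mutual distances at least $r_d$, where*
$$e^{-Cd^6}\le r_d\le e^{-d}. \tag{3.1}$$
*Then no neighbourhood of $p$ has a bi-log-Lipschitz embedding into any $\mathbb R^N$.*

*Proof.* Suppose $\Phi$ is such an embedding. Let $\psi(r)=Cr|\log r|^\gamma$ be a common modulus for $\Phi$ and $\Phi^{-1}$; it is increasing near $0$. Put $M=e^{\sqrt d}$. By (3.1), the logarithms of $d\,r_d$ and $r_d/M$ are $O(d^6)$, while $M$ grows faster than any power of $d$. So for large $d$,
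$$\psi(d\,r_d)\le Mr_d,\qquad\psi(r_d/M)<r_d.$$
The images of the $2^d$ points thus lie in a ball of radius $Mr_d$ and are at mutual distances greater than $r_d/M$. Comparing volumes gives $2^d\le(1+2e^{2\sqrt d})^N$, which is false for large $d$. ∎

*Proof of Theorem 0.1.* Fix the parameters and the operator $K$ of Proposition 2.1. For an integer $m\ge2$, let $d=\lfloor\log_2m\rfloor$ and $n=d^3$, and let $m_1,\dots,m_d\in\{0,1\}$ be the last $d$ binary digits of $m$. Define
$$s_m=\frac\delta2+\frac1m,\qquad\xi_m=\sum_{j=1}^dm_j\frac{\|v_n\|}{\|v_{n-j}\|}\,v_{-j}.$$
The vector $\xi_m$ lies in the span of $f_1,\dots,f_{2d-1}$, where $K^{-1}$ has norm at most $e^{Cd}$. Since $\|v_{n-j}\|\ge\|v_{n-1}\|$, (1.4) gives
$$\|K^{-1}\xi_m\|\le Ce^{Cd^2-cd^3}.$$
As $m<2^{d+1}$, this decays faster than any power of $m$. Consequently the series
$$g(s)=\sum_{m\ge m_0}\chi\big(4m^2(s-s_m)\big)K^{-1}\xi_m$$
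converges in every $C^k$. For large $m_0$, the function $g$ is supported in $I$ and $\|g\|_{C^1}\le\eta$. Since $|s_m-s_{m'}|\ge1/(2m^2)$ for $m'\ne m$, we have $Kg(s_m)=\xi_m$ for all $m\ge m_0$.

Let $F$ be the nonlinearity given by Proposition 2.1 for this $g$. Because $P^nv_{-j}=v_{n-j}$, its attractor contains the points
$$e_2+P^n(s_mf_0+\xi_m)=e_2+r_d\Big(s_m\frac{v_n}{\|v_n\|}+\sum_{j=1}^dm_j\frac{v_{n-j}}{\|v_{n-j}\|}\Big),\qquad r_d:=\|v_{d^3}\|. \tag{3.2}$$
The $d+1$ unit vectors here are orthogonal. As $m$ runs over $2^d\le m<2^{d+1}$, the digits $(m_1,\dots,m_d)$ run over $\{0,1\}^d$. So for large $d$ we obtain $2^d$ points of $\mathcal A$ at mutual distances at least $r_d$, all within distance $\sqrt{d+1}\,r_d<d\,r_d$ of $e_2$. By (1.4), $r_d$ satisfies (3.1) for large $d$. Since $\mathcal A$ is closed, it contains $e_2$, and Lemma 3.1 applies with $p=e_2$.

For the last assertions, note that compositions of log-Lipschitz maps are log-Lipschitz. An embedding of $\mathcal A$ into a log-Lipschitz manifold, followed by a chart, would therefore give a bi-log-Lipschitz embedding of a neighbourhood of $e_2$ into $\mathbb R^N$. So would a Mañé projection with log-Lipschitz inverse. Both are impossible. ∎

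## Section 4. Concluding remarks and open problems

**Remark 4.1.** The same attractor has infinite log-doubling factor, which is the form of the result in [2, Theorem 3.1]. Let $D_r$ be the least number such that every $r$-ball of $\mathcal A$ can be covered by $D_r$ balls of radius $r/2$. Put $k=\lceil\log_2(4d)\rceil$. Halving the radius $d\,r_d$ a total of $k$ times gives balls that each contain at most one of the $2^d$ points (3.2). Hence $D_r\ge2^{d/k}$ for some $r\in[r_d/4,\,d\,r_d]$. For this $r$ we have $\log\log(1/r)\le C\log d$, so
$$\limsup_{r\to0}\frac{\log D_r}{\log\log(1/r)}=\infty.$$

**Remark 4.2.** We also recover [2, Theorem 2.1]. Take $s=\delta/3$, so that $g(s)=0$. The trajectory of Step 3 and the periodic solution $W\equiv0$ both lie in $\mathcal A$. By (1.4), their distance for $t\ge0$ is $s\|U(t)f_0\|\le Ce^{-ct^2}$.

**Remark 4.3.** As in [2], "Lipschitz constant $L$" means $\|F(u)-F(v)\|\le L\|u-v\|$. To make $L$ the least such constant, add $\tau\chi((u,e_1)-5)e_1$ to $F$. This term vanishes on the trajectories of Step 3. The least constant depends continuously on $\tau\ge0$ and is unbounded, so it equals $L$ for some $\tau$.

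**Remark 4.4.** The hypothesis (0.3) enters only in Step 2 of Section 2. The bound $L>\lambda_2$ lets us cancel the dissipation in the plane of the periodic orbit, and the bound $L>L_0/2$ lets us equalize the decay rates within each pair. Our argument says nothing about the range $\max\{L_0/2,\lambda_1\}<L\le\lambda_2$. It also relies on cut-off functions, so it does not answer the question in [2, Remark 5.1] about real analytic nonlinearities.
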